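\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\ee}{\varepsilon}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\fff}{\mathcal{F}}
\newcommand{\con}{\smallfrown}

\begin{document}

\title{A short proof of the perfect set theorem for filling families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\footnotetext[1]{2020 \textit{Mathematics Subject Classification}:
03E15, 05D10.}

\maketitle

\begin{abstract}
Let $\ee>0$ and let $\fff$ be a hereditary family of finite subsets
of the Cantor set such that each finite set $F$ contains a member of
$\fff$ with at least $\ee|F|$ elements. P. Dodos and
V. Kanellopoulos proved that if $\fff$ is $C$-measurable, or merely
has the Galvin property, then every perfect set has a perfect subset
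all of whose finite subsets belong to $\fff$. We give a short proof
of both statements, based on taking limits of quantiles of members
of $\fff$.
\end{abstract}

\section{Introduction}

Fix $\ee>0$. A family $\fff$ of finite subsets of a set $X$ is
\textit{$\ee$-filling} over $X$ if it is hereditary, that is, closed
under taking subsets, and each finite $F\subseteq X$ contains some
$G\in\fff$ with $|G|\geq\ee|F|$. Problem DU of D. H. Fremlin \cite{F}
asks how large a set $A$ with $[A]^{<\omega}\subseteq\fff$ such a
family must admit. Over $\omega$ there need not be an infinite one,
as the Schreier family shows. For work on uncountable $X$ see
\cite{F,DP,APR}.

This note concerns definable families over the Cantor set
$\ccc=2^\omega$. Answering a question of S. A. Argyros,
J. Lopez-Abad and S. Todor\v{c}evi\'{c}, P. Dodos and
V. Kanellopoulos \cite{DK} obtained the following result.
\bigskip

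\noindent\textbf{Theorem A.} \textit{If an $\ee$-filling family
$\fff$ over $\ccc$ is $C$-measurable in $[\ccc]^{<\omega}$, then each
perfect set $P\subseteq\ccc$ contains a perfect set $Q$ such that
$[Q]^{<\omega}\subseteq\fff$.}
\bigskip

\noindent They derived it from a more general statement about families
with the Galvin property, which we also prove (Theorem \ref{t:galvin}
below). Their argument is the only earlier one known to us. It builds
a regular dyadic tree that decides the family, and studies the sets of
nodes trapped in the family and how they pass between levels. It then
puts a measure on the body of the tree, takes a limit in the
hyperspace of compact sets, and uses the upper semicontinuity of the
measure to see that the limit is large.

Our proof rests instead on the fact that the $i$-th and the $j$-th
smallest elements of a set of integers differ by at least $|i-j|$.
Thus, if at least $\ee n$ points are selected from the grid
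$\{1/n,\dots,n/n\}$, then however they are selected, their quantiles
stay apart as $n\to\infty$. The limits of the quantiles are therefore
ordered like the rationals, and so have uncountable closure. This
settles the case of closed families in a few lines. Theorem A reduces
to that case by one application of Mycielski's theorem. The deciding
tree, the trapped sets, the measure and the hyperspace limit are not
needed. For families with the Galvin property, a routine fusion takes
the place of Mycielski's theorem.

The idea of passing to a limit of large members of $\fff$ comes from
\cite{DK}, and the fusion in Section 4 is a lighter form of
\cite[Lemma 4]{DK}. Using Mycielski's theorem to lower the complexity
of a relation is standard; it is done in \cite{DK} for families of
weaker density, which we do not treat. Taking limits at rational
arguments is borrowed from the usual proof of Helly's selection
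theorem. What we add is the quantile argument of Lemma \ref{l:closed}
and the resulting shorter route to the theorem.

\section{Preliminaries}

We equip $\ccc$ with its usual metric and with the lexicographical
order $<$. For $A,B\subseteq\ccc$, the notation $A<B$ means that each
point of $A$ precedes each point of $B$. For $P\subseteq\ccc$ and
$k\geq1$, we identify the set $[P]^k$ of $k$-element subsets of $P$
with the set of increasing $k$-tuples, which is open in $P^k$. The
space $[\ccc]^{<\omega}$ is the topological sum of the spaces
$[\ccc]^k$.

Perfect sets are understood to be non-empty. A perfect subset of
$\ccc$ is homeomorphic to $\ccc$, and so it can be mapped continuously
onto $[0,1]$ by means of binary expansions. By the Cantor--Bendixson
theorem, an uncountable closed subset of $\ccc$ contains a perfect
set.

The \textit{$C$-measurable} sets of a Polish space form the least
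$\sigma$-algebra that contains the open sets and is stable under the
Souslin operation. They have the Baire property
\cite[Corollary 29.14]{K}, and their traces on a Polish subspace are
$C$-measurable in that subspace.

Finally, we state Mycielski's theorem (\cite{M}; see
\cite[Theorem 19.1]{K}). \textit{Let $P\subseteq\ccc$ be perfect and,
for each $k\geq1$, let $M_k$ be meager in $P^k$. Then there is a
perfect $R\subseteq P$ such that, for every $k\geq 1$, no $k$-tuple of
distinct points of $R$ lies in $M_k$.}

\section{Definable $\ee$-filling families}

\begin{defn}
A family $\fff\subseteq[\ccc]^{<\omega}$ is closed on a set
$R\subseteq\ccc$ if $\fff\cap[R]^k$ is relatively closed in $[R]^k$
for every $k\geq1$.
\end{defn}

The next lemma is the only place where the filling condition is used.

\begin{lem}\label{l:closed}
Let $\fff$ be an $\ee$-filling family over $\ccc$ which is closed on a
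perfect set $R$. Then $[Q]^{<\omega}\subseteq\fff$ for some perfect
$Q\subseteq R$.
\end{lem}

\begin{proof}
Fix a continuous surjection $\pi:R\to[0,1]$ and put
$I=\mathbb{Q}\cap(0,\ee)$. For each $n\geq1$ choose $n$ points of $R$
that $\pi$ sends to $1/n,2/n,\dots,n/n$. At least $\ee n$ of them form
a set $G_n\in\fff$. List $G_n$ so that $\pi$ increases and, for
$q\in I$, let $x_n(q)$ be the $\lceil qn\rceil$-th term of the list.
Each step along the list raises $\pi$ by at least $1/n$. Hence, for
$p<q$ in $I$,
\begin{equation}\label{e:gap}
\pi(x_n(q))-\pi(x_n(p))\geq
\frac{\lceil qn\rceil-\lceil pn\rceil}{n}\geq q-p-\frac1n .
\end{equation}
Since $I$ is countable and $R$ is compact, there is an infinite
$L\subseteq\omega$ such that $x(q)=\lim_{n\in L}x_n(q)$ exists for all
$q\in I$. Let $K\subseteq R$ be the closure of $\{x(q):q\in I\}$.

\textit{The set $K$ is uncountable.} By \eqref{e:gap}, the map
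$q\mapsto\pi(x(q))$ is strictly increasing on $I$. So the numbers
$\sup\{\pi(x(q)):q\in I,\ q<t\}$, for real $t\in(0,\ee)$, are pairwise
distinct. They all lie in the compact set $\pi(K)$.

\textit{Every finite subset of $K$ belongs to $\fff$.} Let $k\geq 1$
and $F\in[K]^k$, and let $U_1\times\dots\times U_k\subseteq[R]^k$ be
any basic open neighborhood of $F$. Each $U_i$ meets $K$, so it
contains $x(q_i)$ for some $q_i\in I$. For large $n\in L$, the tuple
$(x_n(q_1),\dots,x_n(q_k))$ lies in $U_1\times\dots\times U_k$. It is
a subset of $G_n$, and hence a member of $\fff$. As $\fff$ is closed
on $R$, it follows that $F\in\fff$.

Any perfect subset $Q$ of $K$ is now as required.
\end{proof}

\begin{proof}[Proof of Theorem A]
For each $k\geq1$, the set $\fff\cap[P]^k$ is $C$-measurable in $P^k$,
and so has the Baire property there. Thus it differs from some closed
set $D_k\subseteq P^k$ by a set $M_k$ which is meager in $P^k$.
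Mycielski's theorem gives a perfect $R\subseteq P$ such that $[R]^k$
misses $M_k$ for every $k$. Then $\fff\cap[R]^k=D_k\cap[R]^k$ for
every $k$. So $\fff$ is closed on $R$, and Lemma \ref{l:closed}
applies.
\end{proof}

\noindent\textbf{Consequences.} Definability was used only to know
that each $\fff\cap[P]^k$ has the Baire property in $P^k$. Moreover,
the whole argument, including Mycielski's theorem, needs only
dependent choice. We therefore recover the two extensions given in
\cite{DK}. Under Projective Determinacy, the conclusion of Theorem A
holds for projective $\ee$-filling families. In ZF+DC, it holds for
all $\ee$-filling families provided that every subset of a Polish
space has the Baire property, as is the case in Solovay's model
\cite{S}.

\section{Families with the Galvin property}

We turn to the general form of the theorem, \cite[Theorem 2]{DK}. Its
hypothesis is the following.

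\begin{defn}
A family $\fff\subseteq[\ccc]^{<\omega}$ has the Galvin property if
any perfect sets $P_1<\dots<P_k$ have perfect subsets
$Q_i\subseteq P_i$ whose product $Q_1\times\dots\times Q_k$ is
contained in $\fff$ or disjoint from $\fff$.
\end{defn}

\begin{thm}\label{t:galvin}
If an $\ee$-filling family $\fff$ over $\ccc$ has the Galvin property,
then each perfect set $P\subseteq\ccc$ contains a perfect set $Q$ such
that $[Q]^{<\omega}\subseteq\fff$.
\end{thm}

\begin{proof}
By Lemma \ref{l:closed}, it is enough to find a perfect $R\subseteq P$
on which $\fff$ is closed. We choose perfect sets $P_s$, for finite
binary sequences $s$, level by level, starting from $P_\varnothing=P$.
Given level $n$, take inside each $P_s$, $s\in2^n$, two perfect sets
$P_{s^\con0}<P_{s^\con1}$ of diameter at most $2^{-n}$. Then, for each
non-empty $S\subseteq2^{n+1}$ in turn, use the Galvin property to
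shrink the sets $P_s$, $s\in S$, so that their product, taken in
increasing order, is contained in $\fff$ or disjoint from $\fff$.
Further shrinking preserves this.

The set $R=\bigcap_n\bigcup_{s\in2^n}P_s$ is perfect, and each
$R\cap P_s$ is clopen in $R$. Any points $y_1<\dots<y_k$ of $R$ lie in
distinct sets $P_{s_1}<\dots<P_{s_k}$ of some level $n\geq1$. So
$\prod_{i=1}^k(R\cap P_{s_i})$ is a neighborhood of $(y_1,\dots,y_k)$
in $[R]^k$ which is contained in $\fff$ or disjoint from $\fff$. Hence
$\fff$ is closed on $R$.
\end{proof}

\begin{rem}
The proof of Lemma \ref{l:closed} needs the sets $G_n$ only for
infinitely many $n$. Let $d_\fff(n)$ be the largest $d$ such that every
$n$-element subset of $\ccc$ contains a member of $\fff$ of size at
least $d$. Then Theorem A and Theorem \ref{t:galvin} remain true if
``$\ee$-filling'' is replaced by ``hereditary with
$\limsup d_\fff(n)/n>0$''. No sublinear lower bound on $d_\fff$
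suffices, even for closed families, by an example of Fremlin (see
\cite[Example 1]{DK}).
\end{rem}

\end{document}
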